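\documentclass{amsart}
\usepackage{amssymb,amscd}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\Cc}{\check C}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Hom}{\operatorname{Hom}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[A short proof of HMS without correction]{A short proof of homological mirror symmetry without correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a closed symplectic manifold fibred by Lagrangian tori over a base whose second homotopy group vanishes. Abouzaid proved that the family Floer functor, from tautologically unobstructed graded Lagrangians to twisted coherent sheaves on the rigid analytic mirror, is fully faithful. We give a short proof which uses only the strips and triangles that define the functor. By shrinking an affinoid cover, as in the finiteness theorem of Cartan and Serre, we show that the identity of the cone of the family Floer map is homotopic to an operator of norm less than one. Fullness and faithfulness follow together.
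\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of the main result}
Let $\pi\colon X\to Q$ be a fibration of a closed symplectic manifold of dimension $2n$ by Lagrangian tori $X_q$. Let $\Lambda$ be the Novikov field over a field $\mathbf k$, with variable $T$ and valuation $\val$. From the integral affine structure on $Q$, Kontsevich and Soibelman \cite{KS} built a rigid analytic space $Y$ over $\Lambda$, the expected mirror of $X$. Fukaya \cite{F} showed that Floer theory varies analytically with the fibre. Abouzaid \cite{A14,A17} assembled these Floer complexes into a functor $L\mapsto\cL_L$ with values in perfect complexes on $Y$, twisted by a gerbe $\beta$ which depends only on the fibration.

We assume that $\pi_2(Q)=0$, so that $\pi_2(X)$ and $\pi_2(X,X_q)$ vanish. Our Lagrangians $L$ are closed, graded, and equipped with Pin structures. They are \emph{tautologically unobstructed}: each comes with a tame almost complex structure $J_L$ for which it bounds no non-constant disc.

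\begin{thm}\label{thm:main}
For any two such Lagrangians, the family Floer map
\begin{equation}\label{eq:main}
HF^*(L,L')\to H^*(Y;\Hom_{\mathcal O_Y}(\cL_{L'},\cL_L))
\end{equation}
is an isomorphism.
\end{thm}

Surjectivity is the main theorem of \cite{A21}, and injectivity is that of \cite{A17}. We use neither result. As in those papers, the map is defined after a small Hamiltonian perturbation, using a sufficiently fine cover of $Q$. Since it is the linear term of an $A_\infty$ functor \cite[Appendix A]{A17}, we recover:

\begin{cor}
The family Floer functor is fully faithful on the Fukaya category of tautologically unobstructed graded Lagrangians in $X$. \qed
\end{cor}

\begin{rem}
Our proof does not use the fact that degrees are integers. It applies equally to $\bZ/2$-graded Lagrangians, and to ungraded ones in characteristic $2$, if the target of \eqref{eq:main} is read as the cohomology of the complex \eqref{eq:cech}. Such an extension was anticipated in \cite[Remark 1.3]{A21}.
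\end{rem}

\subsection{A summary of the proof}
The target of \eqref{eq:main} is computed by a \v Cech complex $\Cc$, attached to a cover of $Q$ by polytopes of size $\delta$. This is a Banach space with a basis of paths $\gamma$ from $L'$ to $L$, each lying nearly in a fibre. The valuation of $\gamma$ is the minimum, over a polytope, of an affine function. The slope $\xi(\gamma)$ of this function is the displacement of the angle coordinates along $\gamma$.

Enlarging every polytope by $\delta$ gives a second complex $\Cc^+$. We prove two facts about the restriction map $\Cc^+\to\Cc$.
\begin{enumerate}
\item It is a homotopy equivalence, and its inverse lowers valuations by only $o(\delta)$.
\item It raises the valuation of $\gamma$ by about $\delta|\xi(\gamma)|$.
\end{enumerate}
If $L$ and $L'$ are disjoint, the slopes are bounded away from zero. The identity of $\Cc$ is then homotopic to an operator of norm less than one, so $\Cc$ is acyclic.

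In general, we put the intersection points in a standard position, and add to the valuation a function with a conical minimum under each of them. Restriction then gains a fixed multiple of $\delta$ on every basis element except the constant paths at the points of $L\cap L'$. These are the leading terms of the family Floer map, coming from constant triangles. They therefore cancel in its cone, which is acyclic for the same reason as before.

\subsection{Relation with earlier work}
The construction in Section \ref{sec:map} is Abouzaid's \cite{A14,A17,A21}; only the notation and the proof of convergence differ. His proof of faithfulness degenerates annuli. His proof of fullness develops Floer theory for pairs of fibres with topological local systems of infinite rank, builds from it a bimodule representing the diagonal, and compares this bimodule with local categories of polytopes. None of these steps appears here. Nor do we use the descent theorem for Fukaya categories with supports \cite{AGV}.

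Convergence is obtained in \cite{A21} from the reverse isoperimetric inequality of \cite{GS,D}; see \cite{CHN} for a correction to the version with corners. We use Stokes's theorem instead, in an argument which is an infinitesimal form of Fukaya's trick \cite{F}.

The comparison of nested covers comes from the finiteness theorems of Cartan--Serre \cite{CS} and Kiehl \cite{Ki}, and Lemma \ref{lem:tate} is a form of Tate's acyclicity theorem \cite{T} with valuations. The principle that only the points of $L\cap L'$ contribute is that of the microlocal Morse lemma \cite{KaS}. It also underlies Viterbo's comparison of sheaves with Floer cohomology in cotangent bundles \cite{V}. The contribution of this paper is to make the Cartan--Serre argument quantitative enough to compute the cohomology.

\subsection{Outline of the paper}
Section \ref{sec:map} recalls the family Floer map and proves our one estimate on holomorphic curves. Section \ref{sec:shrink} proves the first fact above. Section \ref{sec:proof} proves the second, and deduces the theorem. Appendix \ref{sec:inv} contains the continuation argument which lets us choose the cover and move the Lagrangians. We take as known the transversality, compactness, gluing and orientation theory for strips and triangles in the absence of bubbling, which is needed to define \eqref{eq:main} in the first place; see \cite{S,A17}.

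\section{The family Floer map}\label{sec:map}

Fix Riemannian metrics on $X$ and $Q$, and a finite atlas of action-angle coordinates $(q,\theta)$, with $\theta\in\bR^n/\bZ^n$ and $\omega=\sum dq_a\wedge d\theta_a$. We work over balls in $Q$ of radius $O(\delta)$, where $\delta$ is small, so that each lies in a chart. Implied constants may depend on the fixed geometric data and on an integer $N\geq4$, which will bound the multiplicity of our covers. They do not otherwise depend on the cover, nor on $\delta$.

\subsection{Paths and affinoid rings}
For $y$ in such a ball $V$, the form $\lambda_y=(q-y)\cdot d\theta$ is a primitive of $\omega$ on $X_V=\pi^{-1}(V)$. Given $x',x\in X_V$, let $U(x',x)$ be the $\Lambda$-vector space generated by the paths from $x'$ to $x$ in $X_V$, subject to
\begin{equation}\label{eq:rel}
[\gamma_1]=T^{\int_{\gamma_0}\lambda_y-\int_{\gamma_1}\lambda_y}\,[\gamma_0]
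\end{equation}
whenever $\gamma_0$ and $\gamma_1$ are homotopic relative to their endpoints. The relation does not depend on the choice of primitive. The space $U(x',x)$ is a direct sum of lines, one for each homotopy class. We set
\[
v_y(a[\gamma])=\val a-\int_\gamma\lambda_y ,
\]
and extend $v_y$ to $U(x',x)$ by taking the minimum over these lines. We shall use three properties.
\begin{enumerate}
\item The function $y\mapsto v_y[\gamma]$ is affine, with differential $\xi(\gamma)=\int_\gamma d\theta$.
\item For concatenation of paths, $v_y(bc)\geq v_y(b)+v_y(c)$.
\item A change of chart changes $v_y[\gamma]$ by $O(\delta^2)$, uniformly in $\gamma$.
\end{enumerate}
For the last, note that integral affine changes of $q$ preserve $\lambda_y$. The substitution $\theta\mapsto\theta+dg(q)$ adds to it $(q-y)\cdot\operatorname{Hess}(g)\,dq$, which is a closed form of size $O(\delta)$ pulled back from $V$.

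A \emph{polytope} is a compact convex polytope in a chart, defined by inequalities with integral slopes. For a polytope $P\subset V$, let $U^P(x',x)$ be the completion of $U(x',x)$ with respect to $\min_{y\in P}v_y$, and set $U^\emptyset=0$. A loop in $X_q$ of class $b\in\bZ^n$ has valuation $\langle y-q,b\rangle$. Thus $U^P(x,x)$ is the ring $\Gamma^P$ of functions on the affinoid domain of $Y$ over $P$, and each $U^P(x',x)$ is free of rank one over it.

\subsection{Lagrangians in general position}

\begin{defin}
A Lagrangian is \emph{light} if its intersection with every fibre is totally disconnected. A pair $(L,L')$ is \emph{admissible} if $L$ and $L'$ are light and transverse.

A point $x\in L\cap L'$ is \emph{positive} if, near $x$,
\[
L=\{\theta=dg(q)\},\qquad L'=\{\theta=dg'(q)\},
\]
where $g-g'$ has positive definite Hessian. An admissible pair is \emph{positive} if all its intersection points are positive, and the fibres through them are transverse to $L$ and $L'$.
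\end{defin}

Hamiltonian isotopies carry $J_L$ along, so they preserve our class of Lagrangians.

\begin{lem}\label{lem:generic}
A generic Hamiltonian perturbation of any pair is admissible. Every pair can be moved to a positive pair by Hamiltonian isotopies of $L$ and of $L'$.
\end{lem}
\begin{proof}
For lightness we use a dimension count in the style of Hurewicz. Consider the spheres in $L$ with small rational radius and centre in a countable dense set. A connected subset of $L$ with more than one point meets $n+1$ pairwise disjoint spheres of this family. Fix such spheres $\Sigma_0,\dots,\Sigma_n$. Their product has dimension $n^2-1$, while the diagonal in $Q^{n+1}$ has codimension $n^2$. Hamiltonian flows move distinct points independently. By parametric transversality, the sets $\pi\phi(\Sigma_j)$ therefore have no common point for an open and dense set of Hamiltonians, where $\phi$ is the time-one map. Baire's theorem gives the first claim.

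Now let $L$ and $L'$ be transverse. The linear symplectic group is connected, and is transitive on pairs of transverse Lagrangian subspaces. There is thus a Hamiltonian diffeomorphism, supported near $L\cap L'$ and fixing its points, which makes all these points positive when applied to both Lagrangians.

Next, apply to both a small Hamiltonian diffeomorphism which is a translation in $q$ near each intersection point, and is supported where both are graphs. This does not change the critical values of $\pi|_L$ and $\pi|_{L'}$. By Sard's theorem we may arrange that $\pi(L\cap L')$ avoids them. The conditions achieved so far are open, so a last generic perturbation makes the pair positive.
\end{proof}

\subsection{Strips and triangles}\label{sec:moduli}
Let $(L,L')$ be admissible. A \emph{cover of mesh $\delta$} is a finite ordered collection of polytopes $P_i$ of diameter at most $\delta$ which cover $Q$, together with basepoints $q_i\in P_i$. We require that no point lie in more than $N$ polytopes, that $X_{q_i}$ be transverse to $L$ and $L'$, and that any point of $L\cap L'\cap X_{q_i}$ be positive. A \emph{simplex} is a sequence $I=(i_0<\dots<i_k)$ for which $P_I=\bigcap_l P_{i_l}$ is non-empty.

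Fix a smooth non-decreasing function $\chi$ which equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. To a simplex and to parameters $s_1\leq\dots\leq s_k$, we assign the path
\begin{equation}\label{eq:path}
q(s)=q_{i_0}+\sum_{l=1}^k\chi(s-s_l)\,(q_{i_l}-q_{i_{l-1}}).
\end{equation}
When $s_l=s_{l+1}$ this is the path for $I\setminus i_l$, and when $s_{l+1}-s_l\to\infty$ it breaks at $q_{i_l}$. This is a version of the family of Adams paths used in \cite{A17}.

On $S=\bR\times[0,1]$, we consider finite energy solutions of
\[
\partial_su+J\partial_tu=0,\qquad u(s,0)\in X_{q(s)},
\]
of two kinds.
\begin{itemize}
\item \emph{Strips} have $u(s,1)\in L$ for all $s$, or $u(s,1)\in L'$ for all $s$. They are taken modulo simultaneous translation of $u$ and the parameters.
\item \emph{Triangles} have $u(s,1)\in L'$ for $s<0$ and $u(s,1)\in L$ for $s>0$. They converge to a point of $L\cap L'$ at the puncture $(0,1)$.
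\end{itemize}
We write $E(u)=\int u^*\omega$, and $\partial u$ for the path $s\mapsto u(s,0)$.

The almost complex structure $J$ depends on the point of $S$ and on the parameters. It agrees with $J_L$ and $J_{L'}$ on the corresponding boundary arcs. It is chosen generically, by induction on $k$, compatibly with the faces $s_l=s_{l+1}$ and with breaking. We take its values in a fixed contractible open set of uniformly tame structures, so that
\begin{equation}\label{eq:tame}
\|du\|_{L^2}^2\leq C\,E(u).
\end{equation}

Non-constant solutions are regular for generic $J$. Constant strips are always regular, and constant triangles are covered by the next lemma. There is no bubbling. Hence the moduli spaces of dimension $0$ and $1$ have their usual compactifications by broken curves, in any range where $E$ is bounded. We suppress the orientation lines, which have no effect on valuations, and write $\pm$ for the resulting signs.

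\begin{lem}\label{lem:constant}
The constant triangle at a positive point $x$, with boundary on $L$, $L'$ and $X_{\pi(x)}$, is regular and has index $0$.
\end{lem}
\begin{proof}
An element of the kernel of the linearised operator is a holomorphic map to $T_xX$ with boundary on Lagrangian subspaces. Its area vanishes by Stokes's theorem, so it is zero.

The triples of tangent spaces which occur at positive points form a connected set. We may therefore compute the index for a product of $n$ copies of the lines $\{\theta=q\}$, $\{\theta=0\}$ and $\{q=0\}$. Translating the last line to $\{q=1\}$ produces the triangle with vertices $(1,0)$, $(1,1)$, $(0,0)$. Going counterclockwise, its sides lie on the fibre, on $L$, and on $L'$, which is the order on $\partial S$. It is thus an embedded holomorphic triangle with convex corners, and has index $0$.
\end{proof}

\subsection{The energy estimate}
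The exceptional intervals in the following statement are needed only in Appendix \ref{sec:inv}.

\begin{lem}\label{lem:estimate}
Let $K$ be a finite union of light Lagrangians. There is a function $\epsilon(\delta)=o(\delta)$ with the following property for all small $\delta$.

Let $q(s)$ be given by \eqref{eq:path}, for at most $N$ points within distance $\delta$ of $y\in Q$. Let $u$ be a finite energy solution with $u(s,0)\in X_{q(s)}$, which converges at its ends to points of $K$. Suppose that $u(s,1)\in K$ for all $s$ outside at most $N$ unit intervals. Then
\[
|v_y[\partial u]|\leq\tfrac12E(u)+\epsilon(\delta).
\]
\end{lem}
\begin{proof}
Fix $\eta>0$ and $p\in Q$. The set $K\cap X_p$ is compact and totally disconnected, being a finite union of such sets. It is therefore covered by finitely many open subsets of $X_p$ with disjoint closures and diameter less than $\eta$. On each of them, take a branch of $\theta$, subtract its value at one point, and multiply by a bump function equal to $1$ near $K$. We obtain $\psi\colon X_p\to\bR^n$ with $|\psi|\leq C\eta$ and $d\psi=d\theta$ near $K\cap X_p$.

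Extend $\psi$ independently of $q$. Then $d\theta-d\psi$ vanishes near $K$ over a neighbourhood of $p$. Multiplying by a cutoff function of $q$, we obtain an $\bR^n$-valued $1$-form $\alpha$ on $X$ such that
\[
\alpha=0\ \text{ near }K,\qquad d\theta=\alpha+d\psi\ \text{ over a smaller neighbourhood of }p.
\]
Finitely many of these smaller neighbourhoods cover $Q$. When $\delta$ is small in terms of $\eta$, one of them contains $y$ and the path $q(s)$. We compute in its chart, at a cost of $O(\delta^2)$.

Put $w(s)=q(s)-y$. By \eqref{eq:path}, the norms $\|w\|_{L^\infty}$, $\|w'\|_{L^1}$ and $\|w'\|_{L^2}$ are all $O(\delta)$. We have
\[
-v_y[\partial u]=\int_{t=0}w\cdot d(\psi\circ u)+\int_{t=0}w\cdot u^*\alpha .
\]
Integration by parts bounds the first term by $C\eta\delta$, with $C$ independent of $\eta$.

For the second term, let $b(s)$ be a cutoff function equal to $1$ on the exceptional intervals, supported within distance $1$ of them, and with $|b'|\leq2$. Put $\zeta=1-t\,b(s)$. The $1$-form $\zeta w\cdot u^*\alpha$ on $S$ vanishes near the ends and along $t=1$, and $\|d(\zeta w)\|_{L^2}=O(\delta)$. By Stokes's theorem, the Cauchy--Schwarz inequality and \eqref{eq:tame},
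\[
\Big|\int_{t=0}w\cdot u^*\alpha\Big|
\leq\int_S|w|\,|u^*d\alpha|+\int_S|d(\zeta w)|\,|u^*\alpha|
\leq C_\eta\delta\big(E(u)+\sqrt{E(u)}\big).
\]
Once $C_\eta\delta\leq1/4$, the right side is at most $\frac12E(u)+C_\eta^2\delta^2$. The total error is thus $C\eta\delta+O_\eta(\delta^2)$. Since $\eta$ was arbitrary, the lemma follows.
\end{proof}

We take $K=L\cup L'$ and write $\epsilon=\epsilon(\delta)$. We may assume that $\epsilon\geq\delta^{3/2}$, so that it absorbs errors of size $O(\delta^2)$.

\subsection{The \v Cech complex}
The \emph{weight} of a strip or triangle is $T^{E(u)}[\partial u]$. By Stokes's theorem and \eqref{eq:rel}, it is locally constant on moduli spaces and multiplicative under breaking. For the curves attached to a simplex $I$, Lemma \ref{lem:estimate} gives
\begin{equation}\label{eq:weight}
v_y\big(T^{E(u)}[\partial u]\big)\geq\tfrac12E(u)-\epsilon\qquad\text{for all }y\in P_I .
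\end{equation}
A bound on the valuation of the weight is therefore a bound on the energy. Hence the signed sum of the weights of rigid curves converges in $U^{P_I}$, and satisfies $v_y\geq-\epsilon$ on $P_I$.

Rigid strips on $L$ give a matrix $\mu_I$ of degree $1-k$, from $L\cap X_{q_{i_0}}$ to $L\cap X_{q_{i_k}}$, with entries in $U^{P_I}$. The boundaries of the $1$-dimensional moduli spaces give
\[
\sum_{0<l<k}\pm\mu_{I\setminus i_l}+\sum_{0\leq l\leq k}\pm\mu_{i_l\dots i_k}\,\mu_{i_0\dots i_l}=0 .
\]
These matrices form the twisted complex $\cL_L$. Strips on $L'$ similarly give matrices $\mu'_I$, which form $\cL_{L'}$. For $P\subset P_I$, let
\[
\cH_I(P)=\bigoplus_{x'\in L'\cap X_{q_{i_0}}}\ \bigoplus_{x\in L\cap X_{q_{i_k}}}U^P(x',x).
\]
The complex of morphisms from $\cL_{L'}$ to $\cL_L$, in the sense of Toledo and Tong \cite{TT}, is
\begin{equation}\label{eq:cech}
\Cc=\prod_I\cH_I(P_I)[-k],
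\end{equation}
with differential
\begin{equation}\label{eq:diff}
(dc)_I=\sum_{0<l<k}\pm c_{I\setminus i_l}+\sum_{0\leq l\leq k}\big(\pm\mu_{i_l\dots i_k}\,c_{i_0\dots i_l}\pm c_{i_l\dots i_k}\,\mu'_{i_0\dots i_l}\big).
\end{equation}
Counting rigid triangles with corner at $x\in L\cap L'$ defines $\Phi(x)\in\Cc$. The $1$-dimensional moduli spaces of triangles show that
\[
\Phi\colon CF^*(L,L')\to\Cc
\]
is a chain map. The induced map on cohomology is \eqref{eq:main}.

\begin{rem}
To recover the notation of \cite{A17,A21}, choose a Lagrangian section over each $P_i$, and let $o_i$ be its value at $q_i$. The local Floer complex of $L$ is the free $\Gamma^{P_i}$-module $\bigoplus_xU^{P_i}(o_i,x)$. Paths from $o_i$ to $o_j$ identify the coefficients on overlaps. Their failure to compose on triple overlaps, together with a sign from the Pin structures on the fibres, is the cocycle representing $\beta$. These choices cancel in \eqref{eq:cech}.

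Those papers index the cover by a partially ordered set, and keep only the simplices which are chains. This is the usual alternative \v Cech model for the same hypercohomology, and forgetting the other simplices intertwines the two versions of $\Phi$.
\end{rem}

\begin{lem}\label{lem:inverse}
For each simplex $(i<j)$, the continuation map $\mu_{ij}$ is a homotopy equivalence between the complexes with differentials $\mu_i$ and $\mu_j$. Its inverse and the two homotopies may be chosen to satisfy $v_y\geq-\epsilon$ on $P_i\cap P_j$. The same holds for $\mu'_{ij}$.
\end{lem}
\begin{proof}
Count strips for the paths \eqref{eq:path} attached to the sequences $(j,i)$, $(i,j,i)$ and $(j,i,j)$. For the last two, the path is constant on the face $s_1=s_2$, where we use the translation-invariant almost complex structure. The rigid solutions on this face are constant, and contribute the identity. Lemma \ref{lem:estimate} applies to all these counts.
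\end{proof}

\section{Shrinking the cover}\label{sec:shrink}

\subsection{Controlled complexes}
Let $f\geq0$ be a continuous function on $Q$ which is within $\epsilon$ of a convex function on each polytope of the cover. Fix a chart for each simplex, and equip $\cH_I(P)$ with the valuation
\begin{equation}\label{eq:val}
\val c=\min_{y\in P}\big(v_y(c)+f(y)\big).
\end{equation}
On finite products we take the minimum. The function $f$ does not affect the underlying topological vector spaces.

We call a linear map \emph{controlled} if it lowers valuations by at most $O(\epsilon)$. Sums, and compositions of boundedly many, controlled maps are controlled. By \eqref{eq:weight}, the differential \eqref{eq:diff} is controlled. So is $\Phi$, if we give the intersection points valuation $0$, because $f\geq 0$.

A \emph{controlled equivalence} is a controlled chain map with a controlled homotopy inverse and controlled homotopies. Equivalently, its cone has a controlled contraction. Such maps satisfy the two-out-of-three property. We also use two elementary observations.
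\begin{itemize}
\item[(a)] Suppose that $h$ is controlled and $dh+hd=1+\nu$, where $\nu$ is nilpotent of bounded order. Since $\nu$ commutes with $d$, the map $h(1+\nu)^{-1}$ is a controlled contraction.
\item[(b)] Suppose that a complex is a product of boundedly many factors, with controlled triangular differential. If the diagonal terms have controlled contractions, then so does the complex, by (a).
\end{itemize}

\subsection{Tate's acyclicity theorem with valuations}

\begin{lem}\label{lem:tate}
Let $P\subset\bR^n$ be a compact convex set, covered by finitely many compact convex sets $B_j$, and let $\phi$ be a continuous convex function on $P$. For each set $J$ of indices, possibly empty, such that $P_{(J)}=P\cap\bigcap_{j\in J}B_j$ is non-empty, put $\phi_J=\min_{P_{(J)}}\phi$. Give the augmented \v Cech complex $\prod_J\Lambda$ the valuation $\min_J(\val c_J+\phi_J)$. Then this complex has a contraction which does not lower valuations.
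\end{lem}
\begin{proof}
Filter the augmented simplicial chain complex over $\mathbf k$ by the subcomplexes spanned by the sets $J$ with $\phi_J\leq a$. Each non-zero step is the augmented chain complex of the nerve of a cover of the convex set $\{\phi\leq a\}$ by compact convex sets. The nerve theorem \cite{BKRR} says that such a nerve is homotopy equivalent to the union, so each step is acyclic.

Over a field, an inclusion of acyclic complexes splits. There is thus a contraction which preserves this finite filtration, so that it sends $J$ to a combination of sets $J'$ with $\phi_{J'}\leq\phi_J$. Its transpose has the required property.
\end{proof}

\subsection{The restriction map}
Let $\{P_i^+\}$ be a cover as in Section \ref{sec:moduli}, with \v Cech complex $\Cc^+$. Let $P_i\subset P_i^+$ be polytopes, possibly empty, which still cover $Q$. The same matrices $\mu_I$ and $\mu'_I$ define a complex $\Cc=\prod_I\cH_I(P_I)[-k]$.

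\begin{prop}\label{prop:shrink}
The restriction map $\rho\colon\Cc^+\to\Cc$ is a controlled equivalence.
\end{prop}
\begin{proof}
For a polytope $B$, consider the complexes
\[
\cG^+(B)=\prod_I\cH_I(P_I^+\cap B)[-k],\qquad\cG(B)=\prod_I\cH_I(P_I\cap B)[-k],
\]
with differential \eqref{eq:diff}. Let $D^+$ and $D$ be the total complexes of the ordinary \v Cech complexes of $\cG^+$ and $\cG$ for the cover $\{P_j\}$. Restriction gives a commutative square
\[
\begin{CD}
\Cc^+@>>>D^+=\prod_{J\neq\emptyset}\cG^+(P_J)\\
@V\rho VV@VVV\\
\Cc@>>>D=\prod_{J\neq\emptyset}\cG(P_J).
\end{CD}
\]
It suffices to show that the other three arrows are controlled equivalences.

\emph{The horizontal arrows.} The cone of either one has differential $\check d+d$, where $\check d$ is the augmented \v Cech differential in $J$, and $d$ preserves $J$. With respect to $\check d$, the cone is a completed direct sum, indexed by a simplex $I$ and a homotopy class of paths $\gamma$. Each summand is a complex as in Lemma \ref{lem:tate}, for the function $v_y[\gamma]+f(y)$ on $P_I^+$ or $P_I$. This function is within $\epsilon$ of a convex one, uniformly in $\gamma$. The lemma therefore gives a controlled contraction $h$ for $\check d$. The operator $dh+hd$ lowers $|J|$ by one, so it is nilpotent of order at most $N+1$, and (a) applies.

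\emph{The right arrow.} Filter by $|J|$. By (b), it suffices to treat $\cG^+(B)\to\cG(B)$ when $B\subset P_j$ for some $j$. This map commutes with the projections of both sides to the factor $\cH_j(B)$. We show that the kernels of these projections have controlled contractions. The two cases are identical, and we treat $\cG^+$.

Filter the kernel by $|I\setminus j|$. Since $B\subset P^+_j$, we have $P^+_{I\cup j}\cap B=P^+_I\cap B$. The associated graded complex is thus the product, over non-empty $I$ not containing $j$, of the cones of maps
\[
\cH_I(P_I^+\cap B)\to\cH_{I\cup j}(P_I^+\cap B).
\]
By \eqref{eq:diff}, up to sign, this map is the identity if $i_0<j<i_k$. It is composition with $\mu_{i_kj}$ if $j>i_k$, and composition with $\mu'_{ji_0}$ if $j<i_0$. In each case it is a controlled equivalence, by Lemma \ref{lem:inverse}. We conclude using (b).
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

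By Lemma \ref{lem:generic} and Proposition \ref{prop:inv}, it suffices to treat a positive pair $(L,L')$. For such a pair, we need only show that $\Phi$ is a quasi-isomorphism for some covers of arbitrarily small mesh and bounded multiplicity.

\subsection{The weight function and the covers}
Let $Z=\pi(L\cap L')$. Fix action-angle coordinates near each $p\in Z$, with $p$ as the origin of the base. Choose $r>0$ and the metric on $Q$ so that the balls $B(p,3r)$ are disjoint and Euclidean in these coordinates. We use these coordinates for every simplex whose polytope meets $B(p,2r)$.

Take $r$ so small that each $x\in L\cap L'$ has a box neighbourhood $W_x$ over $B(\pi(x),3r)$ in which $L$ and $L'$ are exactly the graphs of $dg$ and $dg'$, with $g-g'$ convex. Since $d(g-g')$ vanishes at the origin,
\begin{equation}\label{eq:convex}
\langle d(g-g')(y),y\rangle\geq0 .
\end{equation}

Outside any neighbourhood of $L\cap L'$, the two Lagrangians are a positive distance apart. A path $\gamma$ over a ball of radius $O(\delta)$ is homotopic to a straight one, of length $O(|\xi(\gamma)|+\delta)$. We can therefore fix $\kappa>0$ such that, for all small $\delta$,
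\begin{equation}\label{eq:kappa}
\parbox{0.82\textwidth}{a path $\gamma$ from $L'$ to $L$ over a ball of radius $O(\delta)$, with $|\xi(\gamma)|<3\kappa$, is homotopic to a path in some $W_x$ lying over $B(\pi(x),r/2)$.}
\end{equation}

Choose a smooth function $F$ with $0\leq F'\leq1$, such that $F(t)=t$ on $[0,r]$ and $F$ is constant on $[2r,\infty)$. Set
\[
f(y)=\kappa\,F(\operatorname{dist}(y,Z)),
\]
or $f=0$ if $Z$ is empty. This function is non-negative and $\kappa$-Lipschitz, and it vanishes on $Z$. It is convex on each $B(p,r)$ and smooth away from $Z$. On any polytope of diameter $O(\delta)$, it is thus within $O(\delta^2)$ of a convex function, as Section \ref{sec:shrink} requires.

We now choose the covers; all balls are closed. The basepoints $q_i$ are of two kinds. The first are the points $p\in Z$, which we use as their own indices, and for which we set $a_i=4$. The others, for which we set $a_i=1$, form a maximal $\delta$-separated set among the common regular values of $\pi|_L$ and $\pi|_{L'}$ at distance more than $4\delta$ from $Z$. Choose polytopes with
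\[
B(q_i,a_i\delta)\subset P_i\subset B(q_i,(a_i+1)\delta),\qquad
B(q_i,(a_i+2)\delta)\subset P_i^+\subset B(q_i,(a_i+3)\delta).
\]
The $P_i$ cover $Q$. The cover $\{P_i^+\}$ has mesh $14\delta$, and its multiplicity is bounded independently of $\delta$, because the basepoints are $\delta$-separated. We write $\epsilon$ for $\epsilon(14\delta)$, which is still $o(\delta)$. By construction,
\begin{equation}\label{eq:cover}
B(y,\delta)\subset P_I^+\ \text{ for }y\in P_I,\qquad
\operatorname{dist}(p,P_i)\geq2\delta\ \text{ for }p\in Z\text{ and }i\neq p.
\end{equation}

We fix the almost complex structures for the vertices $p\in Z$ once and for all, independently of $\delta$, and then extend them to all simplices of $\{P_i^+\}$. We obtain $\Phi^+\colon CF^*(L,L')\to\Cc^+$ and $\Phi=\rho\Phi^+$. We write $\val^+$ and $\val$ for the valuations \eqref{eq:val} on $\Cc^+$ and $\Cc$.

\subsection{The gain under restriction}
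For $x\in L\cap L'$ with $\pi(x)=p$, let $e_x\in\cH_p(P_p^+)$ be the constant path at $x$. Define
\[
\ev\colon\Cc^+\to CF^*(L,L'),\qquad \ev(c)=\sum_x(\text{coefficient of $e_x$ in $c$})\,x .
\]

\begin{lem}\label{lem:gain}
For small $\delta$, if $\ev(c)=0$, then $\val(\rho c)\geq\val^+c+\kappa\delta/2$.
\end{lem}
\begin{proof}
Both valuations are computed term by term. It suffices to consider a single path $\gamma$ in $\cH_I$, not homotopic to any $e_x$, with $P_I\neq\emptyset$. Let $y$ minimise $\phi(y)=v_y[\gamma]+f(y)$ on $P_I$. By \eqref{eq:cover}, it is enough to find a point of $B(y,\delta)$ at which $\phi$ is smaller by $\kappa\delta/2$.

Suppose first that $|\xi(\gamma)|\geq3\kappa$. Move a distance $\delta$ from $y$ in the direction of $-\xi(\gamma)$. The affine term drops by $(1-O(\delta))\,\delta|\xi(\gamma)|\geq2\kappa\delta$, while $f$ rises by at most $\kappa\delta$.

Otherwise, by \eqref{eq:kappa}, we may take $\gamma$ to lie in some $W_x$, and $y\in B(p,r)$ with $p=\pi(x)$. If $I$ were the vertex $p$, both endpoints of $\gamma$ would equal $x$, and $\gamma$ would be homotopic to $e_x$. So $I$ contains another index, and $|y|\geq2\delta$ by \eqref{eq:cover}. The endpoints of $\gamma$ lie on the graphs of $dg'$ and $dg$, over points within $O(\delta)$ of $y$. Hence
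\[
\xi(\gamma)=d(g-g')(y)+O(\delta).
\]
Move a distance $\delta$ from $y$ towards the origin. The function $f$ drops by $\kappa\delta$. The affine term changes by $-\delta\langle\xi(\gamma),y/|y|\rangle$, which is at most $O(\delta^2)$ by \eqref{eq:convex}.
\end{proof}

\subsection{The constant triangles}

\begin{lem}\label{lem:psi}
There are a constant $R>0$, independent of $\delta$, and a linear map $\Psi\colon\Cc^+\to CF^*(L,L')$ of degree $0$, such that $\Psi\Phi^+=1$, $\ker\Psi=\ker\ev$, and
\[
\val\Psi c\geq\val^+c,\qquad\val(d\Psi c-\Psi dc)\geq\val^+c+R .
\]
\end{lem}
\begin{proof}
Consider the rigid strips defining the differential of $CF^*(L,L')$, together with the rigid strips and triangles attached to the vertices $p\in Z$. These curves do not depend on $\delta$, and only finitely many have energy at most $1$. Let $R>0$ be a lower bound for the energy of the non-constant ones.

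For a curve attached to the vertex $p$, the path $\partial u$ lies in $X_p$, where $\lambda_p$ vanishes. Its weight therefore has $v_p=E(u)$. By Lemma \ref{lem:constant}, $e_x$ has the same degree as $x$, and the constant triangle contributes $\pm e_x$ to $\Phi^+(x)$. Hence $\ev\Phi^+$ is a diagonal matrix of signs plus a matrix of valuation at least $R$. It is thus an invertible isometry, and we set $\Psi=(\ev\Phi^+)^{-1}\ev$.

Since $f(p)=0$, the component $c_p$ of $c$ satisfies $v_p(c_p)\geq\val^+c$. This gives the first inequality. The differential of $CF^*(L,L')$ raises valuations by $R$, so $\val d\Psi c\geq\val^+c+R$. Finally, \eqref{eq:diff} gives $(dc)_p=\pm\mu_pc_p\pm c_p\mu'_p$. The matrices $\mu_p$ and $\mu'_p$ have $v_p\geq R$, so $\val\Psi dc\geq\val^+c+R$ as well.
\end{proof}

\subsection{Contracting the cone}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cM^+$ and $\cM$ be the cones of $\Phi^+$ and $\Phi$. Their elements are pairs $(a,c)$ with $a\in CF^*(L,L')$, and the differential on $\cM^+$ is
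\[
d(a,c)=(-da,\ \Phi^+a+dc).
\]
By Proposition \ref{prop:shrink} and observation (b), the restriction map $\rho\colon\cM^+\to\cM$ has a controlled homotopy inverse $\sigma$.

Define $h(a,c)=(\Psi c,0)$ on $\cM^+$. Since $\Psi\Phi^+=1$, the chain map $\Pi=1-dh-hd$ is given by
\[
\Pi(a,c)=\big(d\Psi c-\Psi dc,\ c-\Phi^+\Psi c\big).
\]
By Lemma \ref{lem:psi}, the first component has valuation at least $\val^+c+R$. The second has valuation at least $\val^+c-O(\epsilon)$, and lies in $\ker\Psi=\ker\ev$, so Lemma \ref{lem:gain} applies to it. It follows that the chain map
\[
\Theta=\rho\,\Pi\,\sigma\colon\cM\to\cM
\]
raises valuations by at least $\min(R,\kappa\delta/2)-O(\epsilon)$. Because $\epsilon=o(\delta)$, this number is positive for all small $\delta$.

The complex $\cM$ is complete, so $1-\Theta$ is a chain automorphism, with inverse $\sum_{j\geq0}\Theta^j$. On the other hand, $\Theta$ is homotopic to the identity, so $1-\Theta$ induces zero on cohomology. Hence $\cM$ is acyclic, and $\Phi$ is a quasi-isomorphism.
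\end{proof}

\appendix

\section{Invariance of the family Floer map}\label{sec:inv}

The following is the usual continuation argument. The device of comparing two covers through their union also appears in \cite[Appendix D]{A21}.

\begin{prop}\label{prop:inv}
Let $(L_\tau,L'_\tau)_{\tau\in[0,1]}$ be Hamiltonian isotopies between admissible pairs. Fix a bound on multiplicity and a uniformly tame set of almost complex structures. Let $\Phi_0$ and $\Phi_1$ be the maps for the two pairs, defined using any covers $\cU_0$ and $\cU_1$ of sufficiently small mesh. Then there is an isomorphism between the cohomologies of their targets which, together with the continuation isomorphism $HF^*(L_0,L_0')\cong HF^*(L_1,L_1')$, intertwines $\Phi_0$ and $\Phi_1$.
\end{prop}
\begin{proof}
We may take the isotopies to be generic relative to their endpoints. Order the cover $\cU=\cU_0\amalg\cU_1$ with $\cU_0$ first, and let $\tau_i\in\{0,1\}$ record which cover contains $i$. For a simplex of $\cU$, define $\tau(s)$ by formula \eqref{eq:path}, with $\tau_i$ in place of $q_i$. Let $b(s)\in[0,1]$ be a cutoff function which vanishes near $0$ and equals $1$ for $|s|\geq1$.

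Along $t=1$, impose on strips the boundary condition $L_{\tau(s)}$ or $L'_{\tau(s)}$. Impose on triangles the condition $L'_{b(s)\tau(s)}$ for $s<0$, and $L_{b(s)\tau(s)}$ for $s>0$. On these arcs we use the almost complex structures transported by the isotopies, so there is still no bubbling. We keep the given data for the strips of $\cU_0$ and $\cU_1$, and for the triangles of $\cU_0$. In the weight, we correct $E(u)$ by the integral of the generating Hamiltonians along $t=1$. This restores invariance under homotopy, and changes $E(u)$ by a bounded amount.

Outside boundedly many unit intervals, $u(s,1)$ lies in $K=L_0\cup L_1\cup L'_0\cup L'_1$. Lemma \ref{lem:estimate} therefore applies once the mesh is small. It gives \eqref{eq:weight} and Lemma \ref{lem:inverse}, with $\epsilon$ replaced by a constant. We obtain a complex $\Cc(\cU)$ and a chain map
\[
\tilde\Phi\colon CF^*(L_0,L'_0)\to\Cc(\cU).
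\]

The proof of Proposition \ref{prop:shrink} did not require $\epsilon$ to be small. Apply it with $f=0$, shrinking the polytopes of one of the two covers to the empty set. It shows that both restriction maps
\[
\Cc(\cU_0)\leftarrow\Cc(\cU)\to\Cc(\cU_1)
\]
are homotopy equivalences. The first takes $\tilde\Phi$ to $\Phi_0$.

The second takes $\tilde\Phi$ to the count of triangles with boundary conditions $L'_{b(s)}$ and $L_{b(s)}$. Replace $b(s)$ by $b(s/\ell)$, and let $\ell$ decrease from $1$ to $0$. In the limit, a continuation strip from $(L_0,L_0')$ to $(L_1,L_1')$ breaks off at the puncture, and the remaining triangle is one of those defining $\Phi_1$. The moving part of the boundary stays in $[-1,1]$, so Lemma \ref{lem:estimate} applies uniformly in $\ell$. The parametrised count therefore converges, and gives a homotopy to the composition of $\Phi_1$ with the continuation map.
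\end{proof}

\end{document}
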